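\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\close}{\overline{\Omega}}
\newcommand{\W}{W^{1,p(\cdot)}(\Omega)}
\newcommand{\Wzero}{W^{1,p(\cdot)}_0(\Omega)}

\title[A short proof of boundedness and H\"older continuity]
{A short proof of boundedness and H\"older continuity for elliptic problems with critical variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ho, Kim, Winkert and Zhang proved that weak solutions of quasilinear Dirichlet and Neumann problems with $p(\cdot)$-structure are bounded, even if the nonlinearities grow critically in the domain and on the boundary. We give a proof under the same hypotheses which needs neither iteration nor localization. The Sobolev embedding is applied to a truncation of the solution, rescaled by an $x$-dependent power of the tail of its critical modular. Young's inequality then gives a differential inequality that can be integrated directly. We also recover their H\"older continuity theorems by a short reduction to the classical De Giorgi class with a constant exponent.
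\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\Omega\subset\R^N$, $N\geq2$, is a bounded Lipschitz domain with boundary $\Gamma$ and outer unit normal $\nu$, and $p\colon\close\to(1,\infty)$ is continuous. We consider the Dirichlet problem
\begin{equation}\label{D}
	\begin{aligned}
		-\dive\mathcal{A}(x,u,\nabla u)&=\mathcal{B}(x,u,\nabla u)\quad&&\text{in }\Omega,\\
		u&=0&&\text{on }\Gamma,
	\end{aligned}
\end{equation}
and the Neumann problem
\begin{equation}\label{N}
	\begin{aligned}
		-\dive\mathcal{A}(x,u,\nabla u)&=\mathcal{B}(x,u,\nabla u)\quad&&\text{in }\Omega,\\
		\mathcal{A}(x,u,\nabla u)\cdot\nu&=\mathcal{C}(x,u)&&\text{on }\Gamma.
	\end{aligned}
\end{equation}
The model for the principal part is the $p(\cdot)$-Laplacian, for which $\mathcal{A}(x,s,\xi)=|\xi|^{p(x)-2}\xi$. The functions $\mathcal{B}$ and $\mathcal{C}$ may have the critical growth allowed by the Sobolev and trace embeddings, see H(D) and H(N) in Sections \ref{sec3} and \ref{sec4}.

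The main result of Ho-Kim-Winkert-Zhang \cite[Theorems 3.1 and 4.1]{HKWZ} says that all weak solutions of \eqref{D} and \eqref{N} are bounded. The subcritical case is due to Fan-Zhao \cite{FZ} and Winkert-Zacher \cite{WZ}. For critical growth with a constant exponent, see Lady\v{z}enskaja-Ural$'$ceva \cite{LU} and Marino-Winkert \cite{MW}.

The proof in \cite{HKWZ} covers $\Omega$ by small Lipschitz subdomains and compares norms with modulars on each of them. This gives a two-step De Giorgi recursion with two exponents, which is solved separately along even and odd indices. Ho-Winkert \cite{HW}, Missaoui-Bahrouni-Ounaies \cite{MBO} and, recently, Ho-Kim-Winkert \cite{HKW} have carried this scheme over to double phase and Musielak-Orlicz problems. Further results on critical nonstandard growth with a nonlinear boundary condition were obtained by Ri-Ri \cite{RR}.

Our purpose is to prove the same theorems without the covering and without the recursion. Let us describe the argument for \eqref{D}. Put $F(\kappa)=\int_{\{u>\kappa\}}u^{p^*(x)}\diff x$ and choose a polynomial $h$ with $1/p^*<h<1/p$ on $\close$. The usual energy estimate shows that, for large $\kappa$ with $F(\kappa)>0$, the functions
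\begin{equation}\label{intro.w}
	F(\kappa)^{-h(x)}(u-\kappa)_+
\end{equation}
are bounded in $\W$, hence in $L^{p^*(\cdot)}(\Omega)$. Pairing them with $u^{p^*(x)-1}$ gives, for some $\delta>0$,
\begin{equation}\label{intro.ode}
	\kappa\int_\kappa^\infty F(t)\,\frac{\diff t}{t^2}
	=\int_{\{u>\kappa\}}(u-\kappa)u^{p^*(x)-1}\diff x\leq CF(\kappa)^{1+\delta}.
\end{equation}
One integration shows that $F$ vanishes at a finite level. For \eqref{N} one adds the surface measure to $\diff x$. Apart from the basic calculus of Sobolev functions, this uses only the embeddings that are already needed to define weak solutions.

Several ingredients have predecessors. The energy estimate is the standard one and also appears in \cite{HKWZ}. Using a differential inequality in place of a sequence of levels is classical, and our last step is a variant of a lemma of Hartman-Stampacchia \cite{HS} and Lady\v{z}enskaja-Ural$'$ceva \cite[Chapter II, Lemma 5.1]{LU}. For constant exponents, Byun-Palagachev-Shin \cite{BPS} apply that lemma to a measure whose density contains a power of the solution, after first obtaining higher integrability of the gradient. For Orlicz growth independent of $x$, Talenti \cite{Ta}, Cianchi \cite{Ci} and Barletta-Cianchi-Marino \cite{BCM} derive differential inequalities for the distribution function from the coarea formula and isoperimetric inequalities; the last paper includes critical boundary terms. Our contribution is the rescaling \eqref{intro.w} and the resulting closed inequality \eqref{intro.ode}. They handle a variable critical exponent on all of $\Omega$ at once, and they require no higher integrability, rearrangement or coarea formula.

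Section \ref{sec2} fixes the notation and records the embeddings. Section \ref{sec3} contains the main argument, Lemma \ref{key}, and the boundedness for \eqref{D}, see Theorem \ref{Theo.D}. Section \ref{sec4} applies the same lemma to \eqref{N}, see Theorem \ref{Theo.N}. In Section \ref{sec5} we recover the H\"older continuity results \cite[Theorems 5.1 and 5.2]{HKWZ}. There we quote the constant exponent theorem of \cite{LU}, where \cite{HKWZ} quotes its variable exponent extension \cite{FZ}.

\section{Preliminaries and Notations}\label{sec2}

We write $C_+(\close)$ for the set of continuous functions $r\colon\close\to(1,\infty)$, and $r^-$, $r^+$ for the minimum and maximum of $r$. The spaces $L^{r(\cdot)}$ and $\W$ carry their Luxemburg norms, and $\Wzero$ is the closure of $C_0^\infty(\Omega)$ in $\W$, see Diening-Harjulehto-H\"ast\"o-R\r{u}\v{z}i\v{c}ka \cite{DHHR}. Since $r^+<\infty$, a subset of $L^{r(\cdot)}$ is bounded if and only if the modular $\int|w|^{r(x)}$ is bounded on it. In computations we omit the argument $x$ of the exponents.

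Values on $\Gamma$ are understood as traces, and $\sigma$ is the surface measure. We put $v_+=\max\{v,0\}$ and, for a given $u\in\W$ and $\kappa\in\R$,
\[
	A_\kappa=\{x\in\Omega: u(x)>\kappa\},\qquad \Gamma_\kappa=\{x\in\Gamma:u(x)>\kappa\}.
\]
Recall that $(u-\kappa)_+\in\W$ has gradient $\chi_{A_\kappa}\nabla u$, and that it lies in $\Wzero$ if $u\in\Wzero$ and $\kappa\geq0$.

As in \cite{HKWZ}, we use one of the following hypotheses on $p$.
\begin{enumerate}
	\item[H(p1):] $p\in C_+(\close)$ and $|p(x)-p(y)|\leq C/|\log|x-y||$ for $0<|x-y|<\frac12$.
	\item[H(p2):] $p\in C_+(\close)\cap W^{1,\gamma}(\Omega)$ with $\gamma>N$.
\end{enumerate}
By Morrey's inequality, H(p2) implies H(p1). We fix $p^*,p_*\in C(\close)$ with $p^*>p$ and $p_*>p$ on $\close$ such that
\begin{equation}\label{crit}
	p^*(x)\leq\frac{Np(x)}{N-p(x)}\quad\text{and}\quad p_*(x)\leq\frac{(N-1)p(x)}{N-p(x)}\qquad\text{whenever }p(x)<N.
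\end{equation}
Equality is allowed, so this covers the exponents of \cite{HKWZ}, both for $p^+<N$ and for $p^+\geq N$. To treat the domain and its boundary together, we set
\[
	q=p^*\quad\text{in }\Omega,\qquad q=p_*\quad\text{on }\Gamma.
\]

\begin{proposition}\label{emb}
	Let the exponent $p$ and the measure $\mu$ on $\close$ satisfy either
	\begin{enumerate}
		\item[(i)] H(p1) and $\diff\mu=\diff x$, or
		\item[(ii)] H(p2) and $\diff\mu=\diff x+\diff\sigma$.
	\end{enumerate}
	Then $\int_{\close}|w|^{q}\diff\mu$ is bounded on every bounded subset of $\W$.
\end{proposition}

\begin{proof}
	If $p^+<N$, this restates the continuous embeddings $\W\hookrightarrow L^{p^*(\cdot)}(\Omega)$ under H(p1), see \cite[Corollary 8.3.2]{DHHR}, and $\W\hookrightarrow L^{p_*(\cdot)}(\Gamma)$ under H(p2), see Fan \cite[Theorem 2.1]{Fan08}. If $p^+\geq N$, we truncate the exponent as in \cite{HKWZ}. Choose $\ell\in(1,N)$ with $\frac{(N-1)\ell}{N-\ell}\geq\max\{p^*,p_*\}$ on $\close$. Then $\tilde p=\min\{p,\ell\}$ satisfies the same hypothesis as $p$, condition \eqref{crit} holds with $\tilde p$ in place of $p$, and $\W\hookrightarrow W^{1,\tilde p(\cdot)}(\Omega)$. So the first case applies.
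\end{proof}

Finally, we fix a number $\delta>0$ and a polynomial $h$ such that
\begin{equation}\label{h}
	\frac1q+\delta\leq h\leq\frac1p-\delta\quad\text{on }\close.
\end{equation}
Indeed, the continuous functions $\max\{1/p^*,1/p_*\}<1/p$ differ by at least $3\delta$ for some $\delta>0$, and the Weierstrass theorem gives a polynomial within $\delta/2$ of their mean.

The letters $C$ and $c$ denote positive constants that may change from line to line. In Sections \ref{sec3} and \ref{sec4} they do not depend on $u$ or on the level $\kappa$.

\section{The boundedness for the Dirichlet problem}\label{sec3}

The structure conditions for \eqref{D} are those of \cite{HKWZ}.
\begin{enumerate}
	\item[H(D):] $\mathcal{A}\colon\Omega\times\R\times\R^N\to\R^N$ and $\mathcal{B}\colon\Omega\times\R\times\R^N\to\R$ are Carath\'eodory maps, and there are constants $a_j,b_j>0$ such that, for a.\,a.\,$x\in\Omega$ and all $(s,\xi)$,
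	\begin{align*}
		\text{(A1)}\quad&|\mathcal{A}(x,s,\xi)|\leq a_1|\xi|^{p(x)-1}+a_2|s|^{p^*(x)\frac{p(x)-1}{p(x)}}+a_3,\\
		\text{(A2)}\quad&\mathcal{A}(x,s,\xi)\cdot\xi\geq a_4|\xi|^{p(x)}-a_5|s|^{p^*(x)}-a_6,\\
		\text{(B)}\quad&|\mathcal{B}(x,s,\xi)|\leq b_1|\xi|^{p(x)\frac{p^*(x)-1}{p^*(x)}}+b_2|s|^{p^*(x)-1}+b_3.
	\end{align*}
\end{enumerate}
By a weak solution of \eqref{D} we mean a function $u\in\Wzero$ with
\begin{equation}\label{weak.D}
	\int_\Omega\mathcal{A}(x,u,\nabla u)\cdot\nabla\varphi\diff x=\int_\Omega\mathcal{B}(x,u,\nabla u)\varphi\diff x\quad\text{for all }\varphi\in\Wzero.
\end{equation}

\begin{theorem}\label{Theo.D}
	Under H(D) and H(p1), every weak solution of \eqref{D} belongs to $L^\infty(\Omega)$.
\end{theorem}

The core of the proof is the following lemma, which does not involve the equation.

\begin{lemma}\label{key}
	Let $p$ and $\mu$ be as in Proposition \ref{emb}, let $u\in\W$, and put
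	\[
		F(\kappa)=\int_{\{u>\kappa\}}u^{q}\diff\mu.
	\]
	Suppose that, for some $K>0$,
	\begin{equation}\label{energy}
		\int_{A_\kappa}|\nabla u|^{p}\diff x\leq KF(\kappa)\quad\text{for all }\kappa\geq1.
	\end{equation}
	Then $u$ is $\mu$-essentially bounded from above.
\end{lemma}

\begin{proof}
	By Proposition \ref{emb}, the nonincreasing function $F$ is finite and $F(\kappa)\to0$ as $\kappa\to\infty$. For $\kappa\geq1$ define
	\begin{equation}\label{H}
		H(\kappa)=\int_\kappa^\infty F(t)\,\frac{\diff t}{t^2}=\int_{\{u>\kappa\}}\Big(\frac1\kappa-\frac1u\Big)u^q\diff\mu,
	\end{equation}
	where the second equality is Fubini's theorem. Note that $\kappa H(\kappa)\leq F(\kappa)$.

	\smallskip
	{\bf Claim 1:} If $\kappa\geq1$ and $0<F(\kappa)\leq1$, then $\kappa H(\kappa)\leq CF(\kappa)^{1+\delta}$.

	Write $F$ for the number $F(\kappa)$ and let
	\[
		w=F^{-h}(u-\kappa)_+\in\W.
	\]
	Both $w$ and $\nabla w$ vanish a.\,e.\ in $\Omega\setminus A_\kappa$. Since $\nabla h$ is bounded, $h\leq1/p-\delta$ and $F^\delta(1+|\log F|)\leq C$, we have on $A_\kappa$
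	\[
		w+|\nabla w|\leq CF^{-h}(1+|\log F|)(u+|\nabla u|)\leq CF^{-1/p}(u+|\nabla u|).
	\]
	Also $u^p\leq u^q$ on $A_\kappa$, so \eqref{energy} gives
	\[
		\int_\Omega(w+|\nabla w|)^p\diff x\leq\frac CF\int_{A_\kappa}(u^p+|\nabla u|^p)\diff x\leq C.
	\]
	Hence $\int_{\close}w^q\diff\mu\leq C$ by Proposition \ref{emb}. On $\{u>\kappa\}$, Young's inequality and $h\geq1/q+\delta$ yield
	\[
		(u-\kappa)u^{q-1}=F^{1+h-\frac1q}\;w\,\Big(\frac{u^q}{F}\Big)^{1-\frac1q}\leq F^{1+\delta}\Big(w^q+\frac{u^q}{F}\Big).
	\]
	Integrate over $\{u>\kappa\}$ with respect to $\mu$. The left-hand side gives $\kappa H(\kappa)$ by \eqref{H}, and the right-hand side gives at most $(C+1)F^{1+\delta}$.

	\smallskip
	{\bf Claim 2:} There is $\eps\in(0,1]$, depending only on $K$, $\Omega$ and the exponents, such that $\kappa_*\geq1$ and $F(2\kappa_*)>0$ imply $F(\kappa_*)\geq\eps$.

	We may assume $F(\kappa_*)\leq1$. On $[\kappa_*,2\kappa_*]$ we then have $0<F\leq1$, and $H$ is positive and Lipschitz by \eqref{H}. With $\theta=\delta/(1+\delta)$, Claim 1 reads $F\geq c(\kappa H)^{1-\theta}$. Therefore
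	\[
		-(H^\theta)'=\theta H^{\theta-1}\frac{F}{\kappa^2}\geq c\,\theta\kappa^{-1-\theta}\quad\text{for a.\,a.\,}\kappa\in[\kappa_*,2\kappa_*].
	\]
	Integration gives $H(\kappa_*)^\theta\geq c(1-2^{-\theta})\kappa_*^{-\theta}$, and the claim follows from
	\[
		F(\kappa_*)\geq\kappa_*H(\kappa_*)\geq\big(c(1-2^{-\theta})\big)^{1/\theta}.
	\]

	Now choose $\kappa_*\geq1$ with $F(\kappa_*)<\eps$. By Claim 2 we have $F(2\kappa_*)=0$, that is, $u\leq2\kappa_*$ holds $\mu$-a.\,e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo.D}]
	Let $\kappa\geq1$. On $A_\kappa$ we have $u>1$ and $0<u-\kappa<u$. Thus (A2), (B) and Young's inequality give, a.\,e.\ on this set,
	\begin{equation}\label{pointwise}
		\begin{split}
			&\mathcal{A}(x,u,\nabla u)\cdot\nabla u-\mathcal{B}(x,u,\nabla u)(u-\kappa)\\
			&\qquad\geq a_4|\nabla u|^p-b_1|\nabla u|^{p(1-1/p^*)}u-Cu^{p^*}
			\geq\frac{a_4}2|\nabla u|^p-Cu^{p^*}.
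		\end{split}
	\end{equation}
	By \eqref{weak.D} with $\varphi=(u-\kappa)_+$, the left-hand side has integral zero over $A_\kappa$. This proves \eqref{energy} with $\diff\mu=\diff x$, and Lemma \ref{key} bounds $u$ from above. The function $-u$ solves the problem with data $-\mathcal{A}(x,-s,-\xi)$ and $-\mathcal{B}(x,-s,-\xi)$, which again satisfy H(D). So $u$ is also bounded from below.
\end{proof}

\section{The boundedness for the Neumann problem}\label{sec4}

For \eqref{N} one adds a growth condition on the boundary term.
\begin{enumerate}
	\item[H(N):] H(D) holds, $\mathcal{C}\colon\Gamma\times\R\to\R$ is a Carath\'eodory map, and there are $c_1,c_2>0$ such that, for a.\,a.\,$x\in\Gamma$ and all $s\in\R$,
	\[
		\text{(C)}\quad|\mathcal{C}(x,s)|\leq c_1|s|^{p_*(x)-1}+c_2.
	\]
\end{enumerate}
A weak solution of \eqref{N} is a function $u\in\W$ such that, for all $\varphi\in\W$,
\begin{equation}\label{weak.N}
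	\int_\Omega\mathcal{A}(x,u,\nabla u)\cdot\nabla\varphi\diff x=\int_\Omega\mathcal{B}(x,u,\nabla u)\varphi\diff x+\int_\Gamma\mathcal{C}(x,u)\varphi\diff\sigma.
\end{equation}

\begin{theorem}\label{Theo.N}
	Under H(N) and H(p2), every weak solution of \eqref{N} belongs to $L^\infty(\Omega)\cap L^\infty(\Gamma)$.
\end{theorem}

\begin{proof}
	Let $\kappa\geq1$ and take $\varphi=(u-\kappa)_+$ in \eqref{weak.N}. By \eqref{pointwise} and (C),
	\[
		\int_{A_\kappa}\Big(\frac{a_4}2|\nabla u|^p-Cu^{p^*}\Big)\diff x\leq\int_{\Gamma_\kappa}\mathcal{C}(x,u)(u-\kappa)\diff\sigma\leq(c_1+c_2)\int_{\Gamma_\kappa}u^{p_*}\diff\sigma.
	\]
	This is \eqref{energy} with $\diff\mu=\diff x+\diff\sigma$, so Lemma \ref{key} bounds $u$ from above in $\Omega$ and on $\Gamma$. The same applies to $-u$, since $-\mathcal{C}(x,-s)$ satisfies (C).
\end{proof}

\begin{remark}
	For both problems the proof gives an $\eps>0$, depending only on the data, such that $|u|\leq2\kappa_*$ holds $\mu$-a.\,e.\ whenever $\kappa_*\geq1$ and $\int_{\{|u|>\kappa_*\}}|u|^q\diff\mu<\eps$.
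\end{remark}

\section{The H\"older continuity}\label{sec5}

We now deduce the H\"older continuity results of \cite{HKWZ}.

\begin{theorem}\label{H.D}
	Under H(D) and H(p1), every weak solution of \eqref{D} belongs to $C^{0,\alpha}(\close)$ for some $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}\label{H.N}
	Under H(N) and H(p2), every weak solution $u$ of \eqref{N} belongs to $C^{0,\alpha}_{\mathrm{loc}}(\Omega)$ for some $\alpha\in(0,1)$. If its trace is H\"older continuous on $\Gamma$, then $u\in C^{0,\beta}(\close)$ for some $\beta\in(0,1)$.
\end{theorem}

Fix a constant $m$ with $1<m<\min\{p^-,N\}$. We write $u\in\mathfrak{B}_m^+$ if $u\in W^{1,m}(\Omega)\cap L^\infty(\Omega)$ and there is a constant $C$ such that
\begin{equation}\label{DG}
	\int_{A_\kappa\cap B_r}|\nabla u|^m\diff x\leq C\Big(1+\frac{\omega}{R-r}\Big)^m|A_\kappa\cap B_R|,
	\qquad\omega:=\esssup_{\Omega\cap B_R}\,(u-\kappa)_+,
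\end{equation}
for all concentric open balls $B_r$, $B_R$ with $r<R$ and $B_R\cap\Omega\neq\emptyset$, and all $\kappa\in\R$ satisfying
\begin{equation}\label{levels}
	\omega\leq1\qquad\text{and}\qquad u\leq\kappa\quad\text{a.\,e.\ on }\Gamma\cap B_R.
\end{equation}
The second condition is void if $B_R\subset\Omega$. We quote the following form of De Giorgi's theorem from \cite[Chapter II, Theorems 6.1 and 7.1]{LU}.

\begin{proposition}\label{LU}
	If $u$ and $-u$ belong to $\mathfrak{B}_m^+$, then $u\in C^{0,\alpha}_{\mathrm{loc}}(\Omega)$ for some $\alpha\in(0,1)$. If moreover the trace of $u$ is H\"older continuous on $\Gamma$, then $u\in C^{0,\beta}(\close)$ for some $\beta\in(0,1)$.
\end{proposition}

The classes in \cite{LU} depend on an additional integrability parameter greater than $N$. Inequality \eqref{DG} corresponds to the value $\infty$ and implies the defining inequality for every finite value. The exterior density condition (A) of \cite{LU} holds because $\Omega$ is Lipschitz.

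Classes with a constant exponent were used for equations with nonstandard growth by Skrypnik-Voitovych \cite{SV}. Here we reach the classical class by averaging the usual Caccioppoli inequality over the centers of small balls.

\begin{lemma}\label{Cac}
	Under the hypotheses of Theorem \ref{H.D} or Theorem \ref{H.N}, every weak solution $u$ of the corresponding problem belongs to $\mathfrak{B}_m^+$.
\end{lemma}

\begin{proof}
	By Theorems \ref{Theo.D} and \ref{Theo.N}, $u$ is bounded, and we now let $C$ depend on $\|u\|_\infty$. By H(D) and Young's inequality, the values of $\mathcal{A}$ and $\mathcal{B}$ at $(x,u,\nabla u)$ satisfy
	\begin{equation}\label{bounded}
		|\mathcal{A}|\leq C(|\nabla u|^{p-1}+1),\quad\mathcal{A}\cdot\nabla u\geq a_4|\nabla u|^p-C,\quad|\mathcal{B}|\leq\tfrac{a_4}4|\nabla u|^p+C.
	\end{equation}
	Let $B_r$, $B_R$ and $\kappa$ be as in \eqref{DG} and \eqref{levels}. Put $d=(R-r)/3$ and $\lambda=1+\omega/d$. Fix $y\in B_{r+d}$, so that $B_{2d}(y)\subset B_R$, and let $E=A_\kappa\cap B_{2d}(y)$. Choose $\eta\in C_0^\infty(B_{2d}(y))$ with $0\leq\eta\leq1$, $\eta=1$ on $B_d(y)$ and $|\nabla\eta|\leq2/d$.

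	We test with $\varphi=\eta^{p^+}(u-\kappa)_+$. Its trace vanishes by \eqref{levels}, so no boundary term appears. In the Dirichlet case $\varphi\in\Wzero$, because either $B_R\subset\Omega$, or $B_R$ meets $\Gamma$ and then $\kappa\geq0$. On $E$ we have $u-\kappa\leq1$ and $(u-\kappa)|\nabla\eta|\leq2\lambda$. Hence \eqref{bounded} and Young's inequality give
	\begin{align*}
		\frac{3a_4}4\int_E\eta^{p^+}|\nabla u|^p\diff x
		&\leq C\int_E\big(\eta^{p^+-1}|\nabla u|^{p-1}+1\big)\lambda\diff x\\
		&\leq\frac{a_4}4\int_E\eta^{p^+}|\nabla u|^p\diff x+C\int_E\lambda^p\diff x,
	\end{align*}
	where we used $(p^+-1)\frac{p}{p-1}\geq p^+$. Thus
	\begin{equation}\label{cacc}
		\int_{A_\kappa\cap B_d(y)}|\nabla u|^p\diff x\leq C\int_E\lambda^p\diff x.
	\end{equation}

	We have $\lambda^{p(x)}\leq C\lambda^{p(x')}$ for all $x,x'\in E$. Indeed, $1\leq\lambda\leq1+1/d$, so $\lambda\leq9$ if $d\geq1/8$. If $d<1/8$, then H(p1) gives
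	\[
		|p(x)-p(x')|\log\lambda\leq C\,\frac{\log(1+1/d)}{|\log(4d)|}\leq C.
	\]
	Therefore \eqref{cacc} implies $\int_{A_\kappa\cap B_d(y)}(|\nabla u|/\lambda)^p\diff x\leq C|E|$. Since $t^m\leq1+t^p$ for $t\geq0$, we obtain
	\[
		\int_{A_\kappa\cap B_d(y)}|\nabla u|^m\diff x\leq C\lambda^m|A_\kappa\cap B_{2d}(y)|.
	\]
	Integrating over $y\in B_{r+d}$ and using Fubini's theorem, we arrive at
	\[
		d^N\int_{A_\kappa\cap B_r}|\nabla u|^m\diff x\leq C\lambda^m(2d)^N|A_\kappa\cap B_R|,
	\]
	which gives \eqref{DG}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{H.D} and \ref{H.N}]
	As noted in Sections \ref{sec3} and \ref{sec4}, $-u$ solves a problem with the same structure. So Lemma \ref{Cac} applies to $u$ and $-u$, and Proposition \ref{LU} gives both theorems. For \eqref{D} the trace is zero, hence H\"older continuous.
\end{proof}

\begin{remark}
	The $C^{1,\alpha}$-results in \cite[Section 5]{HKWZ} combine the four theorems above with the regularity theory of Fan \cite{Fan07} for bounded solutions, under additional assumptions on the data. That deduction is unchanged.
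\end{remark}

\end{document}
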